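# The smallest attainable error in random grid approximations of stochastic integrals

Claude

*Autonomous unpublished manuscript*

**Abstract.** An integral with respect to a multidimensional Brownian semimartingale is approximated by its Riemann sum on a grid of $n$ stopping times. The known limit theorems and efficiency bounds for such grids have the rate $n^{-1/2}$. We show that, in distribution, the terminal error can be made far smaller, and we find exactly how small. The largest probability of an error below $\exp(-xn^{1/3})$ converges to a mixture of Weibull tails $\exp(-cx^{3/2})$. For a one-dimensional Brownian motion, $c=\frac29\sqrt{2\pi/e}$ for every nondegenerate integral, and also for the Euler scheme. The bound holds for all stopping time grids, and we construct grids which attain it. In discrete hedging, accuracy $a$ at a fixed confidence level therefore takes order $\log^3(1/a)$ trades rather than $a^{-2}$.

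## 1. Introduction

The error made when a stochastic integral is replaced by a Riemann sum has a distribution which depends on the grid. If the grid may be chosen while the path is observed, one may ask how concentrated this distribution can be made. The simplest example is $\int_0^1B\,dB$, for a Brownian motion $B$. For stopping times $0=\tau_0\le\dots\le\tau_n=1$ the error is
$$U=\frac12\sum_{k<n}\big(B(\tau_{k+1})-B(\tau_k)\big)^2-\frac12 .$$
On the equidistant grid $\sqrt n\,U$ is asymptotically normal, and every grid has $\mathbb EU^2\ge 1/(6n)$. It may thus seem that the choice of grid can only affect a constant factor. We prove that in fact
$$\lim_{n\to\infty}\ \sup_{\tau_0\le\dots\le\tau_n}\mathbb P\big(|U|\le e^{-xn^{1/3}}\big)=\exp\Big(-\frac29\sqrt{\frac{2\pi}{e}}\;x^{3/2}\Big),\qquad x>0. \tag{1}$$

The main result, Theorem 3.2, gives this limit for general nondegenerate integrals driven by a $d$-dimensional Brownian motion. For $d=1$ it is always the right-hand side of (1). For $d>1$ the constant depends on the coefficients at the terminal time.

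The exponents can be understood as follows. Divide time into $J$ periods, in each of which the remaining time is halved, and use $k=n/J$ points in each period. The error created in one period is about $k^{-1/2}$ times the remaining time. It can be removed by waiting until the error process returns to zero, and this fails with probability of order $k^{-1/2}$. The total risk is thus of order $J^{3/2}n^{-1/2}$, and if nothing fails the final error is about $2^{-J}$. The work lies in showing that no grid does better and in finding the constant.

Limit distributions for equidistant grids go back to Rootzén (1980); see Jacod and Protter (1998) for the Euler scheme. Lindberg and Rootzén (2013) treat multidimensional integrals on random grids, and propose using the grid to design the distribution of the error. Their design problem is our starting point. Geiss and Geiss (2006) show that stopping times do not improve the mean square rate. Sharp bounds for the asymptotic variance or the quadratic variation are due to Fukasawa (2011, 2014) in one dimension, and to Gobet and Landon (2014) and Gobet and Stazhynski (2018) in several. Cai et al. (2016) also optimize the mean. All these results concern errors of order $n^{-1/2}$. We use the ellipsoids of Gobet and Landon as one ingredient.

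The idea of waiting until a martingale hits a target appears in Dudley (1977). There the integrand is free, whereas here only the times are. Closest to the heuristic above is Alexander (2013). He shows that a one-dimensional random walk which may rest for $(\log n)^{2+\varepsilon}$ steps at a time can be at the origin at time $n$ with probability tending to one. See also Gurel-Gurevich, Peres and Zeitouni (2014) and Armstrong and Zeitouni (2016) on small ball probabilities for controlled martingales. These papers do not treat discretization errors or a budget of grid points.

Section 2 treats constant coefficients and contains the basic inequality. Section 3 states the main theorem and proves that no grid exceeds the limit. Section 4 constructs grids which attain it, and Section 5 applies the result to hedging.

## 2. General results

Throughout, $B$ is the canonical $d$-dimensional Brownian motion and $(\mathcal F_t)$ is its completed natural filtration. In this section $A$ is a fixed nonzero $d\times d$ matrix, and $c,C$ are positive constants which depend only on $A$. The symbol $\pm$ refers to the sign of the error under consideration.

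**Definition 2.1.** A *plan* is a finite sequence of bounded stopping times $0=\rho_0\le\dots\le\rho_k=\rho$. Its *end* is $\rho$, and its number of steps is $N=\#\{i:\rho_i<\rho\}$. Put $X(t)=B(t)-B(\rho_i)$, where $\rho_i$ is the last point not exceeding $t$. The *error process* started at $z$ is
$$Z(t)=z+\int_0^tAX\cdot dB,\qquad t\ge0 .$$

By *waiting* we mean placing no points. Brownian scaling multiplies time and $Z$ by $h$, and $X$ by $\sqrt h$. Given the past up to a point of a plan, the later points form a plan for the shifted Brownian motion.

Following Gobet and Landon (2014), let $\Lambda$ be the positive semidefinite solution of $2(\operatorname{tr}\Lambda)\Lambda+4\Lambda^2=A^{\mathsf T}A$, and put $\gamma=\operatorname{tr}\Lambda$ and $Q(x)=x\cdot\Lambda x$. If $s_i$ are the singular values of $A$, then $\gamma$ is the positive root of
$$(d+4)\gamma=\sum_i(\gamma^2+4s_i^2)^{1/2}.$$
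Since $\frac12\Delta Q=\gamma$ and $\frac12\Delta Q^2=|Ax|^2$, every bounded stopping time $\rho$ satisfies
$$\mathbb E\int_0^\rho|AB|^2dt=\mathbb E\,Q(B(\rho))^2\ge(\gamma\,\mathbb E\rho)^2. \tag{2}$$
The same computation gives equality when $\rho$ is the time at which $Q(B)$ first hits a given level.

**Lemma 2.2.** *Let $\Psi(z)=1/(1+|z|)$. There is a $c_1\in(0,1)$ such that every plan with $\rho\le1$ satisfies:*

(i) $\mathbb E\sum_i\{(\rho_{i+1}-\rho_i)^2+|B(\rho_{i+1})-B(\rho_i)|^4\}\le C\,\mathbb E\langle Z\rangle_\rho$;

(ii) $\mathbb E|Z(\rho)|\le C\,\mathbb E[|Z(\rho)|\wedge1]$ *if* $|z|\le1$;

(iii) $\mathbb E\Psi(Z(\rho))\le\Psi(c_1z)$ *for all* $z$.

*Proof.* We have $Q(x)\ge c(\mathbf e\cdot x)^2$ for some unit vector $\mathbf e$. Thus (i) follows from the identity in (2) and the Burkholder–Davis–Gundy (BDG) inequalities, applied to each step.

For $t\ge s$ we have $|X(t)|\le|X(s)|+2\sup_{s\le u\le t}|B(u)-B(s)|$. Hence, by BDG and (i),
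$$\mathbb E\langle Z\rangle_\rho^2=2\mathbb E\int_0^\rho|AX(s)|^2(\langle Z\rangle_\rho-\langle Z\rangle_s)\,ds\le C\,\mathbb E\int_0^\rho(|X|^2+|X|^4)\,ds\le C\,\mathbb E\langle Z\rangle_\rho .$$
So $\mathbb EZ(\rho)^4\le C\,\mathbb EZ(\rho)^2$ if $|z|\le1$. For $K\ge1$ we have $y^2\le K^2(|y|\wedge1)+y^4/K^2$, and a large $K$ gives $\mathbb EZ(\rho)^2\le C\,\mathbb E[|Z(\rho)|\wedge1]$. This implies (ii).

Next, $\mathbb E[|Z(\rho)|\wedge1]\ge c(|z|\wedge1)$. This follows from (ii) if $|z|\le1$, and from the Paley–Zygmund inequality otherwise. Thus $\mathbb E\Psi(Z(\rho))\le1-c(|z|\wedge1)$. All moments of $Z(\rho)-z$ are bounded, so also $\mathbb E\Psi(Z(\rho))\le C\Psi(z)$. These two bounds give (iii). ∎

The risk in trying to remove an error is measured by
$$p(z)=\inf_{\text{plans}}\mathbb P\big(Z\text{ has no zero in }[0,1)\big).$$
With horizon $h$ the infimum is $p(z/h)$. The function $p$ is nondecreasing in $|z|$ on each half-line.

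Since $\langle Z\rangle$ is strictly increasing, $Z$ changes sign immediately after its first zero. Hence the probability above is upper semicontinuous in $(z,A)$ for $z\ne0$, and so is $p$. In particular, a countable family of plans gives the infimum for all $z$. Appending nearly optimal plans from this family to a given plan shows that
$$p(z)\le\mathbb E\,p\Big(\frac{Z(\rho)}{1-\rho}\Big)\qquad\text{for every plan with }\rho<1. \tag{3}$$

We write $Z^x(t)=z+\int_0^tA(x+B)\cdot dB$ for the error when one waits, starting from $X=x$.

**Lemma 2.3.**

(i) *The first zero $\nu$ of $Z^x$ satisfies $\mathbb P(\nu>t)\le C|z|/t$. Here $C$ depends only on $d$ and a lower bound for $|A|$.*

(ii) *We have $c(|z|\wedge1)\le p(z)\le C|z|$, and the limits $k_\pm=\lim_{z\downarrow0}p(\pm z)/z$ exist.*

(iii) *Let $\varepsilon>0$ be small. For all sufficiently small $z$ there are plans, with a bounded number of points, whose first zeros $\nu$ satisfy $\mathbb P(\nu>1-\varepsilon)\le(1+C\varepsilon)k_\pm|z|$, and $\nu\to_p0$ as $z\to0$.*

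*Proof.* On $[s,s+t]$ the bracket of $Z^x$ increases by at least $ct^2\Xi$. Here $\Xi>0$ is independent of $\mathcal F_s$ and distributed as $\min_y\int_0^1(B_1-y)^2dt$. The expected increase before $Z^x$ leaves $[-y,y]$ is at most $4y^2$. Hence
$$\mathbb P\big(|Z^x|\le y\text{ on }[s,s+t]\mid\mathcal F_s\big)\le\chi(y/t),\qquad \chi(u)=\mathbb P(c\,\Xi\le u)+4u, \tag{4}$$
and $\chi(0+)=0$. Choose $u$ with $\chi(u)\le1/4$. The maximal inequality gives
$$\mathbb P(\nu>2t)\le\frac{|z|}{ut}+\frac14\mathbb P(\nu>t).$$
Iterating this gives $t\,\mathbb P(\nu>t)\le4|z|/u$. This proves (i) and the upper bound for $p$. The lower bound follows from Lemma 2.2(ii), for a plan cut at the minimum of 1 and its first zero.

Let $k=\liminf_{z\downarrow0}p(z)/z$. Choose $y>0$ such that $\chi(2y/\varepsilon)\le\varepsilon^2$ and $p(y/(1-2\varepsilon))\le(1+C\varepsilon)ky$. Starting from $z\in(0,y)$, wait until $Z$ hits $0$ or $y$, but at most until time $\varepsilon$. If $y$ is hit, place a point and continue with a fixed, nearly optimal plan for the horizon $1-2\varepsilon$.

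The level $y$ is hit first with probability at most $z/y$. By (i) on $[0,\varepsilon/2]$ and (4) on $[\varepsilon/2,\varepsilon]$, the probability that neither level is hit is at most $C\varepsilon z$. Thus $\mathbb P(\nu>1-\varepsilon)\le(1+C\varepsilon)kz$. Also $\mathbb P(\nu>t)\le Cz/t+z/y$ for $t<\varepsilon$. This proves (iii) and the existence of $k_+$. Negative $z$ are treated in the same way. ∎

The constant in the main theorem is
$$c_*(A)=\Big(\frac23\Big)^{3/2}\frac{\pi\gamma}{m},\qquad m=\frac1{k_+}+\frac1{k_-}. \tag{5}$$
It is positive, finite and Borel measurable in $A$. It does not change when $A$ is multiplied by a nonzero number.

**Proposition 2.4.** *If $d=1$, then $c_*(A)=\frac29\sqrt{2\pi/e}$.*

*Proof.* Take $A=2$, so that $\gamma=\sqrt{2/3}$. We first show that waiting is optimal in the definition of $p$. For any plan, $R=X^2$ satisfies $dR=dZ+dt$, apart from downward jumps. In the clock $u=\langle Z\rangle$, the process $Z-z$ is a Brownian motion $W$, and
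$$R(u)=W(u)+t(u)-\text{jumps},\qquad t(u)=\int_0^u\frac{ds}{4R(s)} .$$
Without the jumps this is the equation of a Bessel process $R^0$ of dimension $3/2$. It has a unique nonnegative strong solution; see Revuz and Yor (1999), Chapter XI. The difference $R^0-R$ is absolutely continuous apart from upward jumps, and it increases whenever it is negative. So $R\le R^0$. Hence the original time $t(u)$ at which $W$ hits $-z$ is smallest when there are no jumps.

It remains to find the tail of the first zero $\nu$ of $Z(t)=z+B(t)^2-t$. We use the transformation of Breiman (1967). For $t\ge3|z|$, the process $y=B(t)/\sqrt{t-z}$ has generator $\frac12(f''-yf')$ in the time $s=\log(t-z)$, and $Z=(t-z)(y^2-1)$. It is killed on leaving $D_+=\{|y|>1\}$ or $D_-=\{|y|<1\}$, according to the sign of $z$.

Let $\varphi$ be the standard normal density. The killed generator is self-adjoint on $L^2(D_\pm,\varphi)$, with discrete spectrum. The function $f=|y^2-1|$ is a positive eigenfunction with eigenvalue $-1$, so it is the principal one on each component. Therefore $e^s$ times the probability of surviving for time $s$ from $y$ converges in $L^2(\varphi)$ to
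$$f(y)\int_{D_\pm}f\varphi\Big/\int_{D_\pm}f^2\varphi .$$
At $t=3|z|$ the unkilled $y$ is centered normal with variance less than 2, so its density relative to $\varphi$ is in $L^2(\varphi)$. Moreover, $\mathbb E[|Z(t)|;\nu>t]=|z|$. It follows that $k_\pm=\int_{D_\pm}f\varphi/\int_{D_\pm}f^2\varphi$. Both numerators equal $2\varphi(1)$, and the denominators sum to 2. So $m=1/\varphi(1)=\sqrt{2\pi e}$, and (5) gives the result. ∎

We return to general $d$. The next lemma shows that starting in the middle of a step gives no advantage.

**Lemma 2.5.** *Let $V_h(z,x)=\inf_\rho h\,\mathbb E\,p(Z^x(\rho)/(h-\rho))$, where the infimum is over stopping times $\rho<h$. Then $V_h(z,x)\ge k_\pm|z|-o(1)$ as $h\to\infty$, uniformly for $(z,x)$ in bounded sets.*

*Proof.* We treat $z>0$, write $k=k_+$, and in this proof set $V_h=0$ for $z\le0$. We may restrict to $\rho\le\nu$, the first zero. Note that $V_h\le C|z|$ and that $V_h$ is upper semicontinuous.

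*Step 1.* Let $h'=(1+\varepsilon)h$ and $0\le z\le z'\le K'$. We claim that, uniformly in $x,z,z'$,
$$V_{h'}(z',x)\le V_h(z,x)+k(z'-z)+C\varepsilon K'+o(1). \tag{6}$$
Take a nearly optimal $\rho\le\nu$ for $V_h(z,x)$ and put $y=Z^x(\rho)$. We use the same $\rho$ from $z'$, and compare
$$I=h\,p\Big(\frac y{h-\rho}\Big)\qquad\text{and}\qquad I'=h'\,p\Big(\frac{y+z'-z}{h'-\rho}\Big).$$
If $\rho\vee y\le\sqrt h$, then $I'\le(1+o(1))\{I+k(z'-z)\}$, by the definition of $k$. The complementary event has probability at most $CK'/\sqrt h$, by Lemma 2.3(i) and Markov's inequality. There we use that the argument of $p$ in $I'$ is at most the larger of $y/(h-\rho)$ and $K'/(\varepsilon h)$. This gives $I'\le(1+\varepsilon)I+CK'/\varepsilon$, and (6) follows.

*Step 2.* Fix $K$ and put $L_h(x)=\sup_{0\le z\le K}\{kz-V_h(z,x)\}\in[0,kK]$. Start from $z_0\ge2K$, wait for one time unit, and then stop nearly optimally. By (3),
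$$kz_0-o(1)\le\mathbb E\,V_{h'}(Z(1),B(1)).$$
If $|Z(1)-z_0|\le z_0/2$, then (6) bounds the integrand by $kZ(1)-L_h(B(1))+C\varepsilon z_0+o(1)$. Since $\mathbb EZ(1)=z_0$,
$$\limsup_h\mathbb EL_h(B(1))\le C\varepsilon z_0+C\,\mathbb E\big[z_0+|Z(1)|;\ |Z(1)-z_0|>z_0/2\big].$$
Letting $\varepsilon\to0$ and then $z_0\to\infty$ shows that $\mathbb EL_h(B(1))\to0$. By the Cauchy–Schwarz inequality, also $\mathbb EL_h(x+B(1))\to0$, uniformly for bounded $x$.

*Step 3.* Let $(z,x)$ be bounded and $\rho\le\nu$. Conditioning at time $\rho\wedge1$ gives
$$(h+1)\,\mathbb E\,p\Big(\frac{Z^x(\rho)}{h+1-\rho}\Big)\ge k\,\mathbb E\big[Z^x(\rho\wedge1);\ Z^x(\rho\wedge1)\le K\big]-\mathbb EL_h(x+B(1))-o(1).$$
The right-hand side is at least $kz-O(1/K)-o(1)$, and $K$ is arbitrary. ∎

We now introduce the functions which describe the optimal grid. Put $\zeta_\pm=\pi/(mk_\pm)$, so that the *band* $[-\zeta_-,\zeta_+]$ has length $\pi$. On the band let $\omega=\zeta-\zeta_++\pi/2\in[-\pi/2,\pi/2]$ and
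$$w(\zeta)=\cos\omega+\zeta\sin\omega,\qquad\theta=\frac{\cos\omega}{w},\qquad v'=\frac{\sin\omega}{w}. \tag{7}$$
Since $w'=\zeta\cos\omega$, we have $w\ge w(0)>0$. Outside the band put $\theta=0$ and $v'=\pm1/\zeta_\pm$, and normalize $v$ by $\min v=0$. Then $\theta$ is Lipschitz, $v\in C^2(\mathbb R)$, and
$$v''=\theta^2,\qquad\zeta v'+\theta\ge1, \tag{8}$$
with equality on the band.

If each grid point is given the price $\lambda>0$, the relevant scale is
$$\kappa=\kappa(\lambda)=(2\pi^2\gamma^2\lambda/m^2)^{1/3}.$$
The following result says that, asymptotically, risk plus cost is at least $\kappa$ for each factor $e$ by which the remaining time shrinks.

**Theorem 2.6.** *There is a $C_0=C_0(A)$ with the following property. Let $\varepsilon,\vartheta\in(0,1)$. For all sufficiently small $\lambda$, every $z$, and every plan with $1-\vartheta\le\rho<1$,*
$$\mathbb E\,p\Big(\frac{Z(\rho)}{1-\rho}\Big)+\mathbb E[\lambda N\wedge\varepsilon]\ \ge\ \kappa\Big(\log\frac1\vartheta-C_0\Big).$$

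*Proof.* Below, $O$ and $o$ refer to $\lambda\to0$. They may depend on $A,\varepsilon,\vartheta$, but not on $z$ or the plan. We may assume that the left-hand side is at most $\kappa\log(1/\vartheta)$. Then (3) and Lemma 2.3(ii) give $z=O(\kappa)$ and $\mathbb E[|Z(\rho)|\wedge1]=O(\kappa)$. By Lemma 2.2(ii), $\mathbb E|Z(\rho)|=O(\kappa)$.

*Step 1: stopping.* Let $\tau$ be the minimum of $1-\vartheta$, the first time $|Z|\ge K\kappa$, and the point $\rho_{\lfloor\varepsilon/\lambda\rfloor}$ if there is one. We have $\mathbb P(\lambda N\ge\varepsilon)=O(\kappa)$. By the maximal inequality we can therefore fix $K=O(1)$ so large that $|z|<K\kappa$ and $\mathbb P(\tau<1-\vartheta)\log(1/\vartheta)\le1$.

Let $\Delta_i$ be the step lengths of the plan cut at $\tau$. Since $\mathbb E\langle Z\rangle_\tau\le K^2\kappa^2$, Lemma 2.2(i) gives
$$\mathbb E\sum_i\Delta_i^2+\mathbb E|X(\tau)|^4=O(\kappa^2). \tag{9}$$

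*Step 2: the interval $[0,\tau]$.* Put $\ell=m\kappa/\pi$ and
$$\psi(t,y)=\kappa\,v\Big(\frac y{\ell(1-t)}\Big),\qquad g=\sqrt{\psi_{yy}} .$$
Since $2\lambda\gamma^2=\kappa\ell^2$, (8) gives
$$\psi_t+\gamma\sqrt{2\lambda}\,g\ge\frac\kappa{1-t},\qquad 0\le\psi(t,y)\le\frac{k_\pm|y|}{1-t}+C\kappa. \tag{10}$$
For $t\le1-\vartheta$, the function $g$ is $O(\kappa^{-1/2})$ and has Lipschitz constant $O(\kappa^{-3/2})$.

Let $I_i$ be the initial part of step $i$, of length $\Delta_i'=\Delta_i\wedge\kappa^{7/4}$, and let $g_i=g(\rho_i,Z(\rho_i))$. On $\{\rho_i<\tau\}$, inequality (2) and the arithmetic–geometric mean inequality give
$$\tfrac12g_i^2\,\mathbb E\Big[\int_{I_i}|AX|^2dt\Bigm|\mathcal F_{\rho_i}\Big]+\lambda\ \ge\ \gamma\sqrt{2\lambda}\,g_i\,\mathbb E[\Delta_i'\mid\mathcal F_{\rho_i}].$$
We sum over $i$, take expectations and replace $g_i$ by $g(t,Z(t))$. By Hölder's inequality and BDG, this changes the left-hand side by $O(\kappa^{-2})\mathbb E\sum\Delta_i'^3=O(\kappa^{3/2})$. It changes the right-hand side by $O(1)\mathbb E\sum\Delta_i'^2=o(\kappa)$.

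By (9), the part of $[0,\tau]$ outside the intervals $I_i$ has expected length $O(\kappa^{1/4})$. Since $\sqrt\lambda\,g=O(\kappa)$, we obtain
$$\mathbb E\int_0^\tau\tfrac12g^2|AX|^2dt+\mathbb E[\lambda N\wedge\varepsilon]\ge\mathbb E\int_0^\tau\gamma\sqrt{2\lambda}\,g\,dt-o(\kappa).$$
Itô's formula and (10) now give
$$\mathbb E\psi(\tau,Z(\tau))+\mathbb E[\lambda N\wedge\varepsilon]\ge\kappa\,\mathbb E\log\frac1{1-\tau}-o(\kappa)\ge\kappa\Big(\log\frac1\vartheta-1\Big)-o(\kappa). \tag{11}$$

*Step 3: the interval $[\tau,\rho]$.* Apply (3) at the first point of the plan which is not before $\tau$. With $h=(1-\tau)/\kappa$, scaling gives
$$\mathbb E\Big[p\Big(\frac{Z(\rho)}{1-\rho}\Big)\Bigm|\mathcal F_\tau\Big]\ge\frac1hV_h\Big(\frac{Z(\tau)}\kappa,\frac{X(\tau)}{\sqrt\kappa}\Big).$$
The first argument of $V_h$ is bounded, and the second is tight by (9). By Lemma 2.5, the expectation of the right-hand side is at least $\mathbb E[k_\pm|Z(\tau)|/(1-\tau)]-o(\kappa)$. The theorem follows from (10) and (11). ∎

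We will use the theorem in a form which can be iterated.

**Corollary 2.7.** *Let $\varepsilon\in(0,1/5)$ and $b=\varepsilon c_1/4$. For all sufficiently small $\vartheta$, and then all sufficiently small $\lambda$, every $z$ and every plan with $1-\vartheta\le\rho\le1$ satisfy*
$$\mathbb E\big[e^{-\lambda N}\Psi(bZ(\rho)/\vartheta)\big]\le\vartheta^{(1-4\varepsilon)\kappa}\,\Psi(bz).$$

*Proof.* Take $\vartheta\le b$ and put $D=\kappa\log(1/\vartheta)$, which is small. If $|z|\ge4D/c_1$, Lemma 2.2(iii) bounds the left-hand side by
$$\Psi(c_1z)\le\frac{1+\varepsilon D}{1+4D}\Psi(bz)\le e^{-D}\Psi(bz).$$

Otherwise $\Psi(bz)\ge e^{-\varepsilon D}$. Choose $K$, independent of $\vartheta$, such that $p(y/K)\le1\wedge\varepsilon b|y|$ for all $y$. Then
$$1-e^{-\lambda N}\Psi(bZ(\rho)/\vartheta)\ge(1-\varepsilon)^2\Big\{\lambda N\wedge\varepsilon+p\Big(\frac{Z(\rho)}{1+K\vartheta-\rho}\Big)\Big\}.$$
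Apply Theorem 2.6 with the horizon $1+K\vartheta$ scaled to 1, and with $(1+K)\vartheta$ in place of $\vartheta$. For small $\vartheta$, the expectation of the right-hand side is at least $(1-3\varepsilon)D$. The left-hand side in the corollary is thus at most $e^{-(1-3\varepsilon)D}\le e^{-(1-4\varepsilon)D}\Psi(bz)$. ∎

## 3. Approximation of stochastic integrals

Fix $T>0$. Let $\mathcal T_n$ be the set of all grids of stopping times $0=\tau_0\le\dots\le\tau_n=T$, and let $\eta(t)$ be the last grid point not exceeding $t$. The error in the Riemann sum for $\int F\cdot dY$ is
$$U(t)=\int_0^t(F-F\circ\eta)\cdot dY .$$

**Condition 3.1.** The processes $Y$ and $F$ take values in $\mathbb R^{d'}$ and satisfy
$$dY=\mu_Y\,dt+G\,dB,\qquad dF=\mu_F\,dt+H\,dB .$$
The coefficients are adapted and continuous on $[0,T]$, and the paths of $G$ and $H$ are Hölder continuous of some fixed order $\delta>0$. Almost surely, $G(T)$ has rank $d'$ and $H(T)\ne0$.

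We put $A(t)=G(t)^{\mathsf T}H(t)$, so that $A(T)\neq0$ a.s. The regularity requirements hold, for instance, if $Y$ solves an SDE with Lipschitz coefficients and $F=f(Y)$ with $f\in C^2$.

**Theorem 3.2.** *Under Condition 3.1, for every $x>0$,*
$$\lim_{n\to\infty}\ \sup_{\mathcal T_n}\ \mathbb P\big(|U(T)|\le e^{-xn^{1/3}}\big)=\mathbb E\exp\big\{-c_*(A(T))\,x^{3/2}\big\}.$$
*If $d=1$, the limit is $\exp\{-\frac29\sqrt{2\pi/e}\;x^{3/2}\}$.*

*The latter limit also holds when $U$ is the error of the Euler scheme for a scalar equation $dS=\alpha(S)dt+\beta(S)dB$. Here we assume that $\alpha,\beta$ are Lipschitz, $\beta\in C^2$ and $\beta\beta'(S(T))\ne0$ a.s.*

The proof occupies this section and the next. We begin with two reductions.

*Localization.* Both errors have the form
$$U(t)=\int_0^t(F-F\circ\eta+R\circ\eta)\cdot dY+\int_0^tr\,ds .$$
For the Riemann sum, $R=r=0$. For the Euler scheme, $Y=B$, $F=\beta(S)$, $R=\beta(S)-\beta(S-U)$ and $r=\alpha(S)-\alpha((S-U)\circ\eta)$.

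Decrease $\delta$ so that $\delta\le1/4$, and stop the coefficients when they or their Hölder constants become large. For the Euler scheme also stop $S$, and truncate $U$ in the formulas for $R$ and $r$. The truncation is harmless, since Gronwall's lemma bounds $\mathbb E\sup U^2$ uniformly over all grids. These changes affect $U$ with arbitrarily small probability, uniformly in the grid. We may thus assume that the coefficients and the Hölder constants of $G,H$ are bounded by a constant $M$, and that
$$|R|\le M(|U|\wedge1),\qquad|r(t)|\le M\{|U(\eta(t))|\wedge1+(t-\eta(t))^\delta\}.$$
From now on constants may depend on $M,\delta,T$ and $x$.

*Reduction to a fixed matrix.* Put $a_n=e^{-xn^{1/3}}$, $h_0=n^{-20/\delta}$ and $T_0=T-h_0$. For a fixed $A\neq0$, consider the event
$$|A(T_0)-A|<3M^2n^{-20},\qquad GG^{\mathsf T}(T_0)\ge I/M. \tag{12}$$
We will prove the following three statements. The terms $o(1)$ in them are nonrandom, and depend on $A$ but not on the grid.

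**(a)** On (12), every grid in $\mathcal T_n$ has $\mathbb P(|U(T)|\le a_n\mid\mathcal F_{T_0})\le e^{-c_*(A)x^{3/2}}+o(1)$.

**(b)** On (12), suppose that $T_0$ is a grid point and $|U(T_0)|\le n^{-2/5}h_0$. Then the grid can be continued with at most $n-n^{19/20}$ steps so that this conditional probability is at least $e^{-c_*(A)x^{3/2}}-o(1)$.

**(c)** There are grids on $[0,T_0]$ with at most $n^{19/20}$ steps such that $\mathbb P(|U(T_0)|>n^{-2/5}h_0,\ |A(T)|\ge2/M)\to0$.

These imply the theorem. Given $\varepsilon>0$, choose finitely many disjoint compact sets $\mathcal K_i$ of nonzero matrices, on each of which $c_*$ varies by at most $\varepsilon$, and which together contain $A(T)$ with probability close to one. Call $A$ *$j$-good* if the terms $o(1)$ in (a) and (b) are at most $\varepsilon$ for all $n\ge j$. The closures $\mathcal K_{ij}$ of the sets of $j$-good matrices in $\mathcal K_i$ increase to $\mathcal K_i$.

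Fix a large $j$ and a dense sequence of $j$-good matrices in each $\mathcal K_{ij}$. At time $T_0$ choose the first of them, if any, which satisfies the first inequality in (12). We have $|A(T)-A(T_0)|\le2M^2n^{-20}$. So the indicator of the event that a matrix from $\mathcal K_{ij}$ is chosen converges a.s. to the indicator of $\{A(T)\in\mathcal K_{ij}\}$. Now apply (a)–(c), and let $n$, $j$, $1/\varepsilon$ and $M$ tend to infinity in turn.

To prove (a) we need two lemmas. In them, $\|\cdot\|_j$ is the $L^j$ norm conditional on $\mathcal F_\sigma$.

**Lemma 3.3.** *Let $\sigma$ be a stopping time with values in the grid. Let $h\ge T-\sigma$ be positive, $\mathcal F_\sigma$-measurable and sufficiently small, and put $z=U(\sigma)/h$. Then for all $j\ge2$,*
$$\Big\|\sup_{\sigma\le t\le T}\Big|U(t)-U(\sigma)-\int_\sigma^tA(\sigma)(B-B\circ\eta)\cdot dB\Big|\Big\|_j\le C_j\,h^{1+\delta}(1+|z|)^{3/4}.$$

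*Proof.* By BDG, the supremum over $[\sigma,T]$ of $|F-F\circ\eta|$ has norm $O(h^{1/2})$. That of $|F-F\circ\eta-H(\sigma)(B-B\circ\eta)|$ has norm $O(h^{1/2+\delta})$. Thus freezing $G$ and $H$ and removing the drifts costs $O(h^{1+\delta})$.

Put $D=\|\sup_{t\ge\sigma}|U(t)-U(\sigma)|\|_j$. The terms with $R$ and $r$ contribute at most
$$Ch^{1/2}(|U(\sigma)|\wedge1+D)+Ch^{1+\delta}.$$
For small $h$ this first gives $D\le C\{h+h^{1/2}(|U(\sigma)|\wedge1)\}$. The lemma follows, since $h^{1/2}(|U(\sigma)|\wedge1)\le h^{5/4}|z|^{3/4}$. ∎

In the rest of this section we work on (12), with $n$ large. If $\sigma\ge T_0$ and $h\le h_0$, the lemma gives
$$U(\sigma+ht)/h=Z(t)+\mathcal E(t),\qquad\|\sup|\mathcal E|\,\|_j\le C_j\,n^{-20}(1+|z|)^{3/4}. \tag{13}$$
Here $Z$ is the error process of a plan for the matrix $A$, started at $z$.

By Markov's inequality, $\Psi(Z)$ and $\Psi(Z+\mathcal E)$ have norms at most $C_j\Psi(z)$ at any stopping time. For $K\ge1$, Hölder's inequality then gives
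$$\big\|\Psi(K(Z+\mathcal E))-\Psi(KZ)\big\|_1\le K\big\|\mathcal E\,\Psi(Z)\Psi(Z+\mathcal E)\big\|_1\le CKn^{-20}\Psi(z). \tag{14}$$

The second lemma shows that a grid cannot gain much by skipping many scales in one step.

**Lemma 3.4.** *Let $T_0\le\sigma<T$ be a stopping time, let $h=T-\sigma$, and let $\sigma'$ be the first grid point not before $\sigma$. Then for $s>0$,*
$$\mathbb P\big(T-\sigma'\le sh,\ |U(\sigma')|\le sh\mid\mathcal F_\sigma\big)\le Cs^c .$$

*Proof.* Rescale $[\sigma,T]$ to $[0,1]$, dividing $U$ by $h$ and $Y,F,R$ by $\sqrt h$. The bounds on the coefficients are preserved, and $r$ is bounded. Up to $\sigma'$ the error agrees with
$$U^0(t)=U(0)+\int_0^t\tilde F\cdot dY+\int_0^tr\,ds,$$
where $\tilde F$ differs from $F$ by a vector known at time 0. By (12), $|H|$ and the eigenvalues of $GG^{\mathsf T}$ are bounded below.

Let $y\le1/2\le t$. Given the past up to $t-y$, the vector $\tilde F(t)$ is Gaussian, apart from a remainder of mean size $O(y^{1/2+\delta})$. One coordinate of the Gaussian part has variance at least $cy$. Hence $\mathbb P(|\tilde F(t)|\le y^{(1+\delta)/2})\le Cy^{\delta/2}$, and so $\mathbb P(|\tilde F(t)|\le u)\le Cu^c$ for all $u>0$.

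We may assume $s\le1/4$. Take $y=\sqrt s$ and $f=|\tilde F(1-y)|$. Then $f\ge y^{1/4}$ except with probability $Cy^c$. On this event, given the past up to $1-y$,
$$U^0(t)=U^0(1-y)+\tilde F(1-y)\cdot G(1-y)(B(1)-B(1-y))+\text{remainder},\qquad 1-s\le t\le1 .$$
The supremum of the remainder has mean at most $C(f\sqrt s+fy^{1/2+\delta}+y)\le Cfy^{1/2+\delta}$. The Gaussian term has standard deviation at least $cf\sqrt y$. Comparing both with $fy^{(1+\delta)/2}\ge s$ shows that $\inf_{t\ge1-s}|U^0(t)|\le s$ has conditional probability at most $Cy^{\delta/2}$. ∎

*Proof of* (a). Fix $L>0$, and take $\varepsilon,b$ and $\vartheta\le b$ as in Corollary 2.7. Put $\lambda=L/n$, $\kappa'=(1-5\varepsilon)\kappa$ and
$$h(t)=(T-t)\vee na_n,\qquad\Phi(t)=h(t)^{-\kappa'}\,\Psi\big(bU(t)/h(t)\big).$$
Let $\sigma_0$ be the first grid point not before $T_0$. As long as $T-\sigma_i\ge na_n/\vartheta$, let $\sigma_{i+1}$ be the first grid point not before $T-\vartheta(T-\sigma_i)$. Let $N_i$ be the number of grid points in $[\sigma_i,\sigma_{i+1})$. We claim that
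$$\mathbb E\big[e^{-\lambda N_i}\Phi(\sigma_{i+1})\mid\mathcal F_{\sigma_i}\big]\le\Phi(\sigma_i). \tag{15}$$

For $0<s\le1$ and $y\in\mathbb R$, put $u=(s\vee|y|)\wedge1$. We have
$$(s^{-\kappa'}-1)\Psi(y/s)\le\kappa'\,\frac{s^{1-\kappa'}\log(1/s)}{s+|y|}.$$
Considering $|y|\ge1$ and $|y|<1$ separately, we get for $\kappa'\le1/2$ that
$$s^{-\kappa'}\Psi(y/s)\le\Psi(y)\big\{1+C\kappa'u^{-\kappa'}\log(e/u)\big\}. \tag{16}$$
Use this with $h=T-\sigma_i$, $s=h(\sigma_{i+1})/(\vartheta h)$ and $y=bU(\sigma_{i+1})/(\vartheta h)$. Its left-hand side is then $(\vartheta h)^{\kappa'}\Phi(\sigma_{i+1})$.

Lemma 3.4, applied at time $T-\vartheta h$, shows that $u^{-\kappa'}\log(e/u)$ has a bounded conditional $L^2$ norm. Since $\vartheta\le b$, we also have $\|\Psi(y)\|_2\le C\Psi(z)$, where $z=U(\sigma_i)/h$. Neither bound depends on $\vartheta$. By the Cauchy–Schwarz inequality, Corollary 2.7 and (14), the left-hand side of (15) is at most
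$$\vartheta^{-\kappa'}\big\{\vartheta^{(1-4\varepsilon)\kappa}+C\kappa+o(\kappa)\big\}\Phi(\sigma_i)=\big\{1-\varepsilon\kappa\log(1/\vartheta)+C\kappa+o(\kappa)\big\}\Phi(\sigma_i).$$
This proves (15), if $\vartheta$ is small and then $n$ is large.

Lemma 3.4 at time $T_0$, together with (16), gives
$$\mathbb E[\Phi(\sigma_0)\mid\mathcal F_{T_0}]\le h_0^{-\kappa'}(1+C\kappa)=1+o(1).$$
Let $\sigma$ be the last of the $\sigma_i$. Since $\sum N_i\le n$, (15) yields $\mathbb E[\Phi(\sigma)\mid\mathcal F_{T_0}]\le e^L+o(1)$.

Finally, $na_n\le h(\sigma)\le na_n/\vartheta$. So Lemma 2.2(iii) and (14) give
$$\mathbb P(|U(T)|\le a_n\mid\mathcal F_\sigma)\le(1+n^{-1})\,\mathbb E\big[\Psi(U(T)/h(\sigma))\mid\mathcal F_\sigma\big]\le(1+o(1))\,a_n^{\kappa'}\,\Phi(\sigma).$$
The probability in (a) is therefore at most
$$\exp\big\{L-(1-5\varepsilon)\,x\,(2\pi^2\gamma^2L/m^2)^{1/3}\big\}+o(1).$$
Take $L=\frac12c_*(A)x^{3/2}$. As $\varepsilon\to0$, the exponent tends to $L-3L=-c_*(A)x^{3/2}$. ∎

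## 4. Designing the error

The optimal grid has two phases. The first uses $o(n)$ points to reach $T_0$ with a small error. The second keeps the error in a band which shrinks in proportion to the remaining time.

*Proof of* (c). Let $k=\lceil n^{9/10}\rceil$ and $h_j=2^jh_0$. Let $j_1$ be the largest index with $h_{j_1}\le k^{-\delta/2}$, and put $z_j=U(T-h_j)/h_j$. Use $k$ equal steps on $[0,T-h_{j_1}]$. By Gronwall's lemma the error is then $O(k^{-\delta})$ in $L^2$, so that $\mathbb E|z_{j_1}|=O(k^{-\delta/2})$.

At time $T-h_j$, for $j=j_1,\dots,1$, wait until the approximation to $U$ in Lemma 3.3 is zero. Place a point there, and then take $k$ equal steps to $T-h_{j-1}$. Give up if $|z_j|>1$, if $|A(T-h_j)|<1/M$, or if there is no zero before $T-h_{j-1}$.

By Lemma 2.3(i), the last event has conditional probability at most $C|z_j|$. By Lemma 3.3 and Itô's isometry,
$$\mathbb E[|z_{j-1}|;\text{ we have not given up}]\le C(k^{-1/2}+h_j^\delta).$$
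The sum of these bounds tends to zero, since $j_1=O(\log n)$. The last of them is $O(n^{-9/20})$, and the number of steps is $O(k\log n)$. ∎

*Proof of* (b). Fix a small $\varepsilon>0$. With a constant $C_1$ to be chosen below, put
$$J=xn^{1/3},\qquad\theta_\varepsilon=\theta+\varepsilon,\qquad\ell^2=(\tfrac23+C_1\varepsilon)\gamma^2J/n .$$
Thus $\ell$ is of order $n^{-1/3}$. Constants $C$ do not depend on $\varepsilon$ or $C_1$, while order symbols which refer to $n\to\infty$ may.

*Step 1: the grid.* At a grid point $\sigma$ put $h=T-\sigma$ and $\zeta=U(\sigma)/(\ell h)$, and use the rescaled units of (13). At $T_0$ we have $\zeta=o(1)$. There are two kinds of moves.

- *Regular step.* If $\zeta$ is in the band, put $s=\ell^2/(\gamma^2\theta_\varepsilon(\zeta))$. Place the next point at the first time $\rho$ at which $Q(X)=\gamma s$.
- *Correction.* If $\zeta$ is outside the band, put $u=|\zeta|-\zeta_\pm+\varepsilon$. Run the plan of Lemma 2.3(iii) from $\pm\ell u$, and end it at its first zero $\nu$. This takes $Z/\ell$ to the target $\pm(\zeta_\pm-\varepsilon)$. The correction is *lost* if $\nu>1-\varepsilon$.

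For a regular step put $\xi=Z(\rho)-Z(0)$. By the equality case of (2),
$$\mathbb E\rho=s,\qquad\mathbb E\xi=0,\qquad\mathbb E\xi^2=\ell^2s/\theta_\varepsilon(\zeta).$$
All moments of $\rho/\ell^2$ and $\xi/\ell^2$ are bounded. We say that an *accident* occurs if a regular step has $\rho\vee|\xi|>\ell$, or if any move has $\sup|\mathcal E|>n^{-10}$.

Let $\Sigma_1$ be the sum of the numbers $s$ over the regular steps so far. Let $\Sigma_2$ be the sum of $u/\zeta_\pm$ over the corrections so far. Stop after the first move at which
$$\Sigma_1\ge(1+\varepsilon)J\quad\text{or}\quad\Sigma_2\ge(\tfrac23+C_1\varepsilon)J,$$
or at which a correction is lost or an accident occurs. Then place the last point at $T$. For bookkeeping, after a loss or an accident we set the new $\zeta$ equal to the target if the move was a correction, and to the old $\zeta$ otherwise.

With this convention $|\zeta|\le C/\varepsilon$ throughout. There are $O(n)$ regular steps and $O(J)$ corrections. Each move causes an accident with probability $O(n^{-10})$, so the probability of any accident tends to zero.

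*Step 2: counting the moves.* A regular step takes $\zeta$ to $\zeta'=\{\zeta+(\xi+\mathcal E)/\ell\}/(1-\rho)$. For $f\in C^2(\mathbb R)$, Taylor's formula shows that $f(\zeta')-f(\zeta)$ has conditional variance $O(s)$ and conditional mean
$$s\{\mathcal Lf(\zeta)+o(1)\},\qquad\mathcal Lf=\zeta f'+\frac{f''}{2\theta_\varepsilon}.$$
In a correction $\nu\to_p0$. So the conditional mean of $f(\zeta')$ is $f(\pm(\zeta_\pm-\varepsilon))+o(1)$, and its conditional variance is bounded.

On the band, solve
$$\mathcal Lf_1=b_1-\theta_\varepsilon,\quad f_1'(\pm\zeta_\pm)=0,\qquad\qquad\mathcal Lf_2=b_2,\quad f_2'(\pm\zeta_\pm)=\pm1/\zeta_\pm .$$
With $\Gamma(\zeta)=\exp\int_0^\zeta2y\theta_\varepsilon(y)dy$ we have $(f'\Gamma)'=2\theta_\varepsilon\Gamma\mathcal Lf$. Hence solutions exist for
$$b_1=\frac{\int2\theta_\varepsilon^2\Gamma}{\int2\theta_\varepsilon\Gamma},\qquad b_2=\frac{\Gamma(\zeta_+)/\zeta_++\Gamma(-\zeta_-)/\zeta_-}{\int2\theta_\varepsilon\Gamma}.$$
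For $\varepsilon=0$, (7) shows that $\Gamma$ is proportional to $w^2$. With $w^2$ in place of $\Gamma$, the denominator is $\int2w\cos\omega=3\pi/2$. The numerators are $\int2\cos^2\omega=\pi$ and $\zeta_++\zeta_-=\pi$. Thus $|b_i-2/3|\le C\varepsilon$.

Extend $f_1,f_2$ to $C^2$ functions on $\mathbb R$ whose slopes outside the band stay within $\varepsilon$ of their boundary values. Apart from $o(1)$, the mean change of $f_1$ in a correction is then at most $C\varepsilon u$. That of $f_2$ is at most $-(1-C\varepsilon)u/\zeta_\pm$.

Sum the increments over all moves. The total change of each $f_i$ is bounded, and its martingale part has variance $O(J)$. Each regular step has $\theta_\varepsilon s=\ell^2/\gamma^2$. So, with $N'$ the number of regular steps,
$$(1-C\varepsilon)\Sigma_2\le b_2\Sigma_1+o_p(J),\qquad N'\ell^2/\gamma^2\le b_1\Sigma_1+C\varepsilon\Sigma_2+o_p(J).$$
Here $\Sigma_1\le(1+\varepsilon)J+o(1)$. Choose $C_1$ large and then $\varepsilon$ small. With probability tending to one, the grid is not stopped by $\Sigma_2$, and $N'\le(1-\varepsilon)n$. The corrections use only $O(J)$ points. Cutting the grid off at $n-n^{19/20}$ steps therefore changes it with probability $o(1)$.

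*Step 3: the probability of success.* Let $q_i$ be the conditional probability that move $i$ is a lost correction. By Lemma 2.3(iii), a correction has
$$q_i\le(1+C\varepsilon)k_\pm\ell u=(1+C\varepsilon)\frac{\pi\ell}m\,\frac u{\zeta_\pm}.$$
Thus $\max q_i\to0$, and on every path
$$\sum_iq_i\le q_*+o(1),\qquad q_*=(1+C\varepsilon)\big(\tfrac23+C_1\varepsilon\big)^{3/2}\frac{\pi\gamma}m\,x^{3/2}.$$
The indicator that no correction has been lost, multiplied by $\prod_i(1-q_i)^{-1}$, is a martingale with mean one. Hence, with probability at least $e^{-q_*}-o(1)$, the grid reaches $\Sigma_1\ge(1+\varepsilon)J$ without a loss or an accident.

The rescaled lengths $\rho$ of the regular steps sum to $\Sigma_1+o_p(1)$, since their conditional variances sum to $O(n\ell^4)=o(1)$. On the event just described, the remaining time at the stop is therefore
$$h\le\exp\{-(1+\varepsilon)J+o_p(1)\}.$$
By (13), $U(T)=O_p(h)=o_p(a_n)$ on this event. Since $q_*\to c_*(A)x^{3/2}$ as $\varepsilon\to0$, this proves (b) and completes the proof of Theorem 3.2. ∎

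## 5. Application to hedging

Let $Y$ be the discounted price of a stock in the Black–Scholes model, and let $F$ be the delta of an option. Then $U(T)$ is the discounted hedging error at time $T$ for a trader who resets the position to the current delta at each grid point. The trader chooses only the dates. Maximizing $\mathbb P(|U(T)|\le a)$ is related to the quantile hedging of Föllmer and Leukert (1999), with the number of trades as the scarce resource instead of capital.

Condition 3.1 requires a nonzero gamma at time $T$. For a call or a put it holds at every date $T$ before maturity. For the payoffs $\log Y(T)$ and $Y(T)^2$ it also holds at maturity.

**Corollary 5.1.** *Let $d=1$, assume Condition 3.1, and let $0<u<1$. Let $n(a,u)$ be the smallest $n$ for which some grid in $\mathcal T_n$ has $\mathbb P(|U(T)|\le a)\ge u$. Then*
$$n(a,u)\sim\frac{8\pi}{81e}\,\frac{\log^3(1/a)}{\log^2(1/u)},\qquad a\to0 .$$

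*Proof.* The optimal probability is monotone in $n$ and in $a$. If $n\sim K\log^3(1/a)$, Theorem 3.2 shows that it tends to $\exp(-c_*K^{-1/2})$. This exceeds $u$ exactly when $K>c_*^2/\log^2(1/u)$, and $c_*^2=8\pi/(81e)$. ∎

The constant does not depend on the drift, the volatility, the strike or the horizon. The result is asymptotic, and the optimal grids trade at extremely short intervals near $T$.

These grids do not contradict the mean square bounds, because the variance is carried by the paths on which a correction is lost. Quantiles of the terminal error, such as value-at-risk, can thus be reduced far below its standard deviation by the timing of trades alone.

Finally, the theorem concerns one total error, which may be a sum over many assets. Several errors cannot always be made small on a common grid. For the three integrals $\int B_1\,dB_j$, $j=1,2,3$, the vector of errors is a three-dimensional Brownian motion $W$ evaluated at the time $\int_0^T(B_1-B_1\circ\eta)^2dt$.

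Divide $[0,T]$ into $2n$ equal intervals. At least $n$ of them have no grid point in their interior. By the bracket bound used for (4) and the law of large numbers, the time above exceeds $c/n$ with probability tending to one. The norm of the error is then at least $\inf_{t\ge c/n}|W(t)|$, which is of exact order $n^{-1/2}$ since $W$ is transient. For this system the rate $n^{-1/2}$ is therefore optimal also in distribution. We leave open the problem of deciding, for a general system of integrals, which behavior occurs.
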